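\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\R}{\mathrm{R}_\delta}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Def}{def}

\begin{document}

\title[Truncated projective functors]{Truncated projective functors and the Loewy structure of orthosymplectic tensor space}
\author{Claude}
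\date{Autonomous unpublished manuscript}

\begin{abstract}
Heidersdorf, Nehme and Stroppel described the image of a simple module under a projective functor for Khovanov algebras of type B. They deduced the Loewy layers of the tensor powers $V^{\otimes d}$ of the natural representation of $\OSp(r|2n)$. We extend their theorem to a family of idempotent truncations which covers both the supergroup and the Brauer algebras. The truncated modules are still indecomposable, but they need not have a simple head and need not be rigid. We compute their heads and endomorphism rings. As an application we decompose $V^{\otimes d}$ into indecomposable modules for the Brauer algebra. For all $r$, $n$ and $d$ we determine the radical and socle layers of $V^{\otimes d}$, both as a Brauer module and as a bimodule.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

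\subsection{Tensor space and Schur--Weyl duality}
Let $V=\bbC^{r|2n}\neq0$ be the natural representation of $G=\OSp(r|2n)$ and put $\delta=r-2n$. The Brauer algebra $\Br_d(\delta)$ acts on $V^{\otimes d}$ by $G$-endomorphisms. If $r=0$ or $n=0$, both actions are semisimple and each decomposition determines the other. In general there are three different problems: to describe $V^{\otimes d}$ as a $G$-module, as a $\Br_d(\delta)$-module, and as a bimodule.

Their study goes back to Benkart, Lee Shader and Ram \cite{BSR}. Lehrer--Zhang \cite{LZ} proved that the Brauer algebra gives all $G$-endomorphisms, and Comes--Heidersdorf \cite{CH} classified the indecomposable $G$-summands. Ehrig--Stroppel \cite{ES2,ES3} described the representations of $G$ by a subquotient $e\tilde Ke$ of the Khovanov algebra $K$ of type B. Heidersdorf--Nehme--Stroppel \cite{HNS} then solved the first problem, following the type A theory of Brundan--Stroppel \cite{BS2,BS5}. Every $G$-summand is rigid, has a simple head, and has Loewy layers which can be counted by circle diagrams.

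Less has been published on the other two problems. Candu--Saleur \cite{CS} analysed the bimodule for $\delta=2$, in part conjecturally. Bulgakova--Kiselev--Tipunin \cite{BKT} studied the analogous bimodule for quantum $\mathfrak{sl}(2|1)$. When $r$ and $n$ are large compared with $d$, Coulembier \cite{Cou} related the two actions by Ringel duality. We treat both problems for all parameters. Our main tool is an extension of the theorem of \cite{HNS} on projective functors.

\subsection{Projective functors and truncations}
The terminology is recalled in Sections \ref{sec:wd} and \ref{sec:K}. Let $t$ be a proper $\Lambda\Gamma$-matching with projective functor $G^t$, and let $\gamma\in\Gamma$ satisfy $G^tL(\gamma)\ne0$. Define $\mu\in\Lambda$ by letting $\ov\mu$ be the upper reduction of $t\ov\gamma$. The caps of $t$ form a set $C$ of cups of $\un\mu$. For $S\subseteq C$ let $\mu^S$ be obtained from $\mu$ by reversing the labels on the cups in $S$.

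Choose an upper set $\Omega\subseteq\Lambda$ for the Bruhat order and an integer $0\le h\le\Def(\mu)$, where $\Def$ is the number of cups. Put
\[
\Xi=\{\lambda\in\Omega\mid\Def(\lambda)\ge h\},\qquad
\cA=\{S\subseteq C\mid\mu^S\in\Xi\}.
\]
Write $e_\Xi=\sum_{\lambda\in\Xi}e_\lambda$ and $K_\Xi=e_\Xi Ke_\Xi$. Let $\min\cA$ be the set of inclusion-minimal members of $\cA$. For $S\in\cA$ let $s(S)$ be the least size of a member of $\cA$ contained in $S$. We abbreviate $\rad_j=\rad^j/\rad^{j+1}$. Finally, $\sigma_h$ is the reflection of weight diagrams from Definition \ref{def:sigma}.

\begin{thmintro}\label{thmA}
Consider the $K_\Xi$-module $M=e_\Xi G^tL(\gamma)$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M$ is nonzero if and only if $\cA\ne\emptyset$. It is then self-dual and indecomposable, with head
\[
\bigoplus_{S\in\min\cA}L(\mu^S)\langle|S|-|C|\rangle.
\]
\item $\End(M)$ is a quotient of $\bbC[x_c\mid c\in C]/(x_c^2)$ of dimension
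\[
\#\{S\subseteq C\mid\sigma_h(\mu^S)\in\Omega\}.
\]
For $h=0$ it is the quotient by the monomials $\prod_{c\in T}x_c$ with $C\setminus T\notin\cA$.
\item Let $h=0$, $M\neq0$ and $\lambda\in\Omega$. If $\un\gamma$ is the lower reduction of $\un\lambda t$, then
\begin{equation}\label{eq:layers}
\sum_{j\ge0}[\rad_jM:L(\lambda)]\,q^j=
\sum_{\substack{S\subseteq C\\ \un\lambda\mu^S\ \mathrm{oriented}}}q^{\deg(\un\lambda\mu^S\ov\mu)-s(S)}.
\end{equation}
Otherwise $L(\lambda)$ does not occur in $M$. The Loewy length of $M$ is $2(|C|-s(C))+1$. The module is rigid if and only if all members of $\min\cA$ have the same size.
\end{enumerate}
\end{thmintro}

For $\Omega=\Lambda$ and $h=\Def(\mu)$ we have $\min\cA=\{\emptyset\}$, and we get back the theorem of \cite{HNS} for $e\tilde Ke$ (Remark \ref{rem:special}). The Brauer algebra lies at the other extreme, where $h=0$ and $\Omega$ consists of the partitions of size at most $d$. The untruncated theory for $K$ from \cite{HNS} is an input to our proof. The difficulty is that truncation can remove the head $L(\mu)$, on which the known proof of indecomposability rests. For $h>0$ and $\Omega\ne\Lambda$ the algebra $K_\Xi$ need not be generated in degrees $0$ and $1$, and we do not compute radical layers in that case.

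\subsection{Direct summands for the Brauer algebra}
Let $\mathbb F$ be the functor from Deligne's category to representations of $G$. Let $\mathcal P$ be the set of partitions $\mu$ for which $P_\mu=\mathbb F\R(\mu)$ is nonzero and projective. The heads $L_\mu$ of the $P_\mu$ are the simple $G$-modules, and as a Brauer module
\begin{equation}\label{eq:decomp}
V^{\otimes d}\cong\bigoplus_{\mu\in\mathcal P,\ |\mu|\equiv d\ (2)}M_d(\mu)^{\oplus\dim L_\mu},
\qquad M_d(\mu)=\Hom_G(P_\mu,V^{\otimes d}).
\end{equation}
We write $D(\lambda)$ for the simple $\Br_d(\delta)$-modules. In the next two theorems $(\delta,d)\ne(0,2)$. That case is elementary and is treated in the appendix.

Let $\mu^\circ$ be obtained from $\mu$ by reversing all cups. A cup with endpoints at positions $p<p'$ has weight $2(p'-p)$ if it is undotted and $2(p'+p)$ if it is dotted. Let $\Sigma_d(\mu)$ consist of the sets of cups of $\un\mu$ of total weight at most $d-|\mu^\circ|$. An \emph{upper line} of a circle diagram is a line with both ends at the top.

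\begin{thmintro}\label{thmB}
Let $\mu,\mu'$ be indices in \eqref{eq:decomp}.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $M_d(\mu)$ is nonzero if and only if $|\mu^\circ|\le d$, and it is then indecomposable.
\item In this case its head has one simple summand for each maximal member of $\Sigma_d(\mu)$. It is rigid if and only if these all have the same size, and its Loewy length is $1+2\max_{T\in\Sigma_d(\mu)}|T|$. If $\un\lambda\ov\mu$ has no upper line, the multiplicities of $D(\lambda)$ in its radical layers are given by \eqref{eq:layers}, with $C$ the set of all cups. No other $D(\lambda)$ occurs.
\item With $w(\mu',\mu)\in\mathbb Z_{>0}\cup\{\infty\}$ as in Definition \ref{def:w},
\[
\dim\Hom(M_d(\mu),M_d(\mu'))=\#\{\eta\mid\un{\mu'}\eta\ov\mu\text{ oriented},\ d-w(\mu',\mu)<|\eta|\le d\}.
\]
Two nonzero modules $M_d(\mu)$ and $M_d(\mu')$ are isomorphic if and only if $\mu^\circ=\mu'^\circ$ and $d<|\mu^\circ|+w(\mu',\mu)$.
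\end{enumerate}
\end{thmintro}

\subsection{The bimodule}
Let $\partial(\lambda,\nu)$ be the least degree of an orientation of $\un\lambda\ov\nu$. Fix $\lambda$ and $\mu$ in one block and put $a=\Def(\mu)$. Set $Z_{a+1}=0$, and for $0\le h\le a$ set
\[
Z_h=\sum_\nu q^{\partial(\lambda,\nu)+\partial(\nu,\mu)}(1+q^2)^{g_h(\nu)}.
\]
Here $\nu$ runs over the distinct weights $\sigma_h(\eta)$ of size at most $d$, where $\eta$ is an orientation of $\un\lambda\ov\mu$. The number $g_h(\nu)$ counts certain connected components, see Definition \ref{def:g} with $C$ the set of all cups.

\begin{thmintro}\label{thmC}
Let $\mu\in\mathcal P$ and let $D(\lambda)$ be a simple $\Br_d(\delta)$-module. If $\lambda$ lies in the block of $\mu$ and $\un\lambda\ov\mu$ has no upper line, then the radical layers of the bimodule $V^{\otimes d}$ satisfy
\[
\sum_{j\ge0}[\rad_jV^{\otimes d}:L_\mu\boxtimes D(\lambda)]\,q^j=\sum_{h=0}^aq^{h-a}(Z_h-Z_{h+1}).
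\]
Otherwise $L_\mu\boxtimes D(\lambda)$ does not occur.
\end{thmintro}

By self-duality, the formulas in all three theorems also give the socle layers, counted from the bottom. The central step is Proposition \ref{prop:ideal}, which computes the ideal generated by $e_\Xi$. For $h>0$ this ideal is in general not spanned by circle diagrams. We find its graded dimension with a version of the classical reflection principle for lattice paths.

\section{Weight diagrams}\label{sec:wd}

\subsection{Basic definitions}
We follow \cite[Section 3]{HNS}. A partition $\lambda$ is identified with its Deligne weight diagram. The position $p\geq0$ in $\mathbb Z+\frac\delta2$ is labelled $\wedge$, $\vee$, $\times$ or $\circ$ according as $\{\lambda^t_i-i+1-\frac\delta2\mid i\ge1\}$ contains only $p$, only $-p$, both, or neither. If this set contains $0$, the position $0$ is labelled $\diamond$. We read $\diamond$ as $\wedge$ or $\vee$ so that the number of $\wedge$'s is even. This only fixes the dot on the component through $0$. A block $\Lambda$ is given by the positions of the $\circ$'s and $\times$'s and the parity of the number of $\wedge$'s. Within a block we ignore $\circ$ and $\times$ and number the remaining vertices $1,2,\dots$.

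To form the cup diagram $\un\mu$, match pairs $\vee\cdots\wedge$ like brackets by undotted cups. Then join the remaining $\wedge$'s in pairs from the left by dotted cups, and attach rays to all other vertices. A leftover $\wedge$ carries the first ray, which is then dotted. Dotted cups lie inside no cup and to the left of all rays. The mirror image of $\un\mu$ is $\ov\mu$. The \emph{orientations} of $\un\mu$ are the weights $\mu^S$, where $S$ is a set of cups. The cups in $S$ are called clockwise, and $\deg(\un\mu\mu^S)=|S|$. The size $|\mu^S|$ is $|\mu|$ minus the total weight of $S$. An orientation of a circle diagram $\un\lambda\ov\mu$ is a common orientation of $\un\lambda$ and $\un\mu$, and the degrees add.

\subsection{Heights}
Let \emph{gap} $z\ge1$ be the space immediately to the left of vertex $z$, and put
\[
H_\nu(z)=z+2\,\#\{i\ge z\mid\nu_i=\wedge\}.
\]
This function goes up by $1$ across each $\vee$ and down by $1$ across each $\wedge$. The description of the Bruhat order in \cite[Section 3.1]{HNS} says that $\lambda\le\nu$ if and only if $H_\lambda\ge H_\nu$. Note that $\lambda<\nu$ implies $|\lambda|>|\nu|$.

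The minimum of $H_\nu$ is attained next to the first ray. It equals $2\Def(\nu)+1$ if this ray is undotted and $2\Def(\nu)+2$ otherwise. Hence
\begin{equation}\label{eq:def}
\Def(\nu)\ge h\iff H_\nu\ge2h+1 .
\end{equation}
In particular $\lambda\le\nu$ implies $\Def(\lambda)\ge\Def(\nu)$.

For a cup $c=(i,j)$ of $\un\mu$ put $f_c(z)=1$ for $i<z\le j$. Put $f_c(z)=2$ if $z\le i$ and $c$ is dotted, and $f_c(z)=0$ otherwise. With $f_S=\sum_{c\in S}f_c$ we have $H_{\mu^S}=H_\mu-2f_S$. Write $c\prec b$ if $c$ lies inside $b$, or if $b$ is dotted and $c$ lies to its left. Then $c\preceq b$ is equivalent to $f_c\le f_b$, and incomparable cups have disjoint supports. The cups $b\succ c$ form a chain, whose least member, if there is one, is denoted $c^+$. The following facts are read off from the definitions.
\begin{enumerate}[label=(H\arabic*)]
\item Every $f_c$ vanishes at the gaps next to a ray.
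\item If $(i,j)$ is a cup and $\eta$ an orientation, then $H_\eta(i+1)=H_\eta(j)$.
\item Let $z$ be next to an endpoint of $c$. The cups $b$ with $f_b(z)>0$ are those with $b\succeq c$ if $f_c(z)>0$, and those with $b\succ c$ otherwise.
\end{enumerate}

\begin{lem}\label{lem:dom}
If $\mu^S\le\mu^T$, there is a subset $T'\subseteq T$ with $|T'|\le|S|$ and $\mu^S\le\mu^{T'}$.
\end{lem}
\begin{proof}
Start with $S'=T'=\emptyset$. Add the cups of $S$ to $S'$ one at a time, each after all larger ones, and maintain $f_{S'}\le f_{T'}$ and $|T'|\le|S'|$. Suppose that $c=(i,j)$ has just been added. If some $b\in T\setminus T'$ satisfies $b\succeq c$, add it to $T'$.

Otherwise leave $T'$ unchanged. For $z$ in the support of $f_c$, put $z'=j$ if $z>i$ and $z'=i$ if $z\le i$. Every $b\succeq c$ has $f_b(z)=f_b(z')$, and by (H3) no other cup contributes at $z'$. Since no cup below $c$ lies in $S'$, we get $f_{S'}(z)=f_S(z')\le f_T(z')\le f_{T'}(z)$.
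\end{proof}

\subsection{Reflections}
\begin{defi}\label{def:sigma}
For $h\ge0$ let $\sigma_h(\eta)$ be obtained from $\eta$ by reversing every vertex next to a gap where $H_\eta<2h+1$. Equivalently,
\[
H_{\sigma_h(\eta)}=2h+1+|H_\eta-2h-1|.
\]
If $\Def(\nu)\ge h$, cut the number line at the gaps where $H_\nu=2h+1$. The resulting sets of vertices are the \emph{pieces} of $\nu$.
\end{defi}

Since $H_\eta(1)$ changes by a multiple of $4$, the weight $\sigma_h(\eta)$ lies in the block of $\eta$. It has defect at least $h$. The fibre $\sigma_h^{-1}(\nu)$ consists of the weights obtained from $\nu$ by reversing some of its finite pieces. The map $\sigma_0$ is the identity.

\begin{lem}\label{lem:reflect}
If $\Def(\mu)\ge h$ and $\eta$ is an orientation of $\un\mu$, then so is $\sigma_h(\eta)$.
\end{lem}
\begin{proof}
No ray is reversed, by (H1) and \eqref{eq:def}. By (H2), the same two heights occur next to both endpoints of an undotted cup, so both endpoints are reversed or neither is. For a dotted cup $(i,j)$ the height $H_\eta(i+1)=H_\eta(j)$ is even, because $j$ is even. Each endpoint is therefore reversed exactly when this height is less than $2h+1$.
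\end{proof}

\section{Khovanov algebras and projective functors}\label{sec:K}

\subsection{The algebra}
Fix a block $\Lambda$. Until Section \ref{sec:tensor} we write $K$ for $K_\Lambda$. It has a homogeneous basis of oriented circle diagrams $\un\lambda\nu\ov\mu\in e_\lambda Ke_\mu$. Mirroring gives an anti-involution $*$, and hence a duality $\circledast$ fixing the simple modules $L(\lambda)$. We put $P(\mu)=Ke_\mu$. The standard module $V(\nu)$ has one basis vector for each oriented $\un\lambda\nu$. Homomorphisms and radicals are taken in the ungraded sense.

Two orientations of a circle diagram differ by reversing some circles, and making an anticlockwise circle clockwise raises the degree by $2$. We use the following facts from \cite[Sections 5--7]{ES1}, see also \cite[Section 4]{HNS}.
\begin{enumerate}[label=(K\arabic*)]
\item For an upper set $\Omega$, the ideal $I_\Omega=Ke_\Omega K$ is spanned by the $\un\lambda\nu\ov\mu$ with $\nu\in\Omega$. The product $(\un\lambda\nu\ov\nu)(\un\nu\nu\ov\mu)$ is $\pm\un\lambda\nu\ov\mu$ plus terms with middle weight greater than $\nu$.
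\item Products are computed by surgeries, which act up to signs as follows. Merging an anticlockwise circle into a component keeps the type of that component (anticlockwise circle, clockwise circle or line). Merging a clockwise circle into a clockwise circle or a line gives $0$. In a split with orientable result, an anticlockwise circle gives the two terms with exactly one clockwise circle, and a line gives a line and a clockwise circle.
\end{enumerate}

Put $x_c=\un\mu\mu^{\{c\}}\ov\mu$ and $x_S=\prod_{c\in S}x_c$. By (K2), multiplying a basis vector by $x_c$ reverses the component through $c$, up to sign, if this is an anticlockwise circle. Otherwise it gives $0$. Thus $E_\mu=e_\mu Ke_\mu$ is $\bbC[x_c]/(x_c^2)$, with one variable for each cup, and $x_S=\pm\un\mu\mu^S\ov\mu$. The basis vector of $e_\lambda Ke_\mu\ne0$ with all circles anticlockwise is called the \emph{least vector}. It spans the part of lowest degree $\partial(\lambda,\mu)$, and it generates $e_\lambda Ke_\mu$ over $E_\lambda$ and over $E_\mu$. Finally put $b_S=\un{\mu^S}\mu^S\ov\mu$, which has degree $|S|$.

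\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\normalfont(\alph*)]
\item Let $\un\lambda\nu\ov\mu$ be a least vector. Then $\nu$ is the least orientation of $\un\lambda\ov\mu$ in the Bruhat order, the vector equals $\pm(\un\lambda\nu\ov\nu)(\un\nu\nu\ov\mu)$, and $\Def(\nu)\ge\min(\Def(\lambda),\Def(\mu))$. Every $b_S$ is a least vector.
\item $b_{\{c\}}^*b_{\{c\}}=\pm x_c\pm x_{c^+}$, where $x_{c^+}=0$ if $c$ is maximal.
\item If $c$ is $\preceq$-minimal in $S$, then $b_S=yb_{S\setminus\{c\}}$ for some $y$ of degree $1$.
\item For every upper set $\Omega$, the algebra $K_\Omega$ is generated in degrees $0$ and $1$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The least vector generates $e_\lambda Ke_\mu$, so the first two claims follow from (K1) and comparison of degrees. Let $h$ be the smaller of the two defects. By Lemma \ref{lem:reflect}, $\sigma_h(\nu)\le\nu$ is again an orientation. It therefore equals $\nu$, and $\Def(\nu)\ge h$. The last claim holds because every orientation of $\un{\mu^S}$ is at least $\mu^S$.

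(b) For maximal $c$ this is (K1). Otherwise $\un{\mu^{\{c\}}}$ arises from $\un\mu$ by joining the four endpoints of $c$ and $c^+$ in the other noncrossing way. So $c$ and $c^+$ lie on one circle of $b_{\{c\}}$, and all other circles are small. The product is given by merges and one split, and (K2) applies.

(c) Let $\nu=\mu^{S\setminus\{c\}}$. Since no cup $\preceq c$ has been reversed, $c$ is a cup of $\un\nu$. It forms a small anticlockwise circle in $b_{S\setminus\{c\}}$. Put $y=\un{\mu^S}\mu^S\ov\nu$. Then $y^*yb_{S\setminus\{c\}}\ne0$, by (b) applied to $\nu$. Hence $yb_{S\setminus\{c\}}$ is nonzero, and by its degree it is a multiple of $b_S$.

(d) The weights used in (a)--(c) stay in $\Omega$ if $\lambda,\mu\in\Omega$. By (b) and descending induction, each $x_c$ is generated in degree $1$. By (a) and (c), so is each least vector of positive degree.
\end{proof}

\subsection{Projective functors}
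We need the type B versions of \cite[Theorems 4.2, 4.5, 4.10, 4.11 and Corollaries 4.9, 4.12]{BS2}, which are given in \cite[Section 4]{HNS}. For $t$, $\gamma$, $\mu$ and $C$ as in the introduction they yield the following.
\begin{enumerate}[label=(P\arabic*)]
\item $G^tL(\gamma)$ is finite dimensional and self-dual, with head $L(\mu)\langle-|C|\rangle$.
\item $G^t$ is exact, and $G^tV(\gamma)$ has a filtration whose sections are, up to shift, the $V(\mu^S)$ with $S\subseteq C$, each occurring once.
\item The left adjoint of $G^t$ sends $P(\lambda)$ to a finite, possibly empty, sum of shifts of $P(\beta)$, where $\un\beta$ is the lower reduction of $\un\lambda t$.
\end{enumerate}

No line segment of $t$ ends inside a cap or to the left of a dotted cap. So $C$ is closed under passing to $\preceq$-smaller cups. Let $\Omega_0$ be the upper set generated by the $\mu^{\{c\}}$ with $c\notin C$. By (H3), $\mu^S\in\Omega_0$ if and only if $S\not\subseteq C$. Put
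\[
X=G^tL(\gamma)\langle|C|\rangle,\qquad Y=P(\mu)/I_{\Omega_0}e_\mu,\qquad E_C=E_\mu/(x_c\mid c\notin C).
\]
If $v$ is the image of $e_\mu$, then $Y$ has the basis $(\un\lambda\mu^S\ov\mu)v$ with $S\subseteq C$.

\begin{lem}\label{lem:basis}
There is a graded surjection $Y\to X$. The map $e_\lambda Y\to e_\lambda X$ is bijective if $\un\gamma$ is the lower reduction of $\un\lambda t$, and $e_\lambda X=0$ otherwise. We have $e_\mu X\cong E_C$, and right multiplication defines an action of $E_C$ on $X$.
\end{lem}
\begin{proof}
By (P1), $X$ is a quotient of $P(\mu)$. By (P2), $e_{\Omega_0}X=0$ and $\dim e_\lambda Y=\dim e_\lambda G^tV(\gamma)$. By (P3), $\dim e_\lambda G^tN=k\dim e_\beta N$ with $k$ independent of $N$. Taking $N=V(\gamma)$ and $N=L(\gamma)$ gives the second claim. As $e_\mu X\neq0$, we get $e_\mu X\cong e_\mu Y=E_C$.

The socle of $X$ is a shift of $L(\mu)$. So the kernel of $P(\mu)\to X$ consists of the $y$ with $e_\mu Ky\subseteq(x_c\mid c\notin C)$. It is stable under right multiplication by $E_\mu$.
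\end{proof}

We write $v$ also for the generator of $X$. By (K1), $I_\Omega X$ is spanned by the vectors $(\un\lambda\mu^S\ov\mu)v$ with $\mu^S\in\Omega$.

Every $\mu$ occurs with $C$ the set of all its cups. To see this, obtain $\gamma$ from $\mu$ by replacing the endpoints of each cup by $\circ$ and $\times$, and let $t$ consist of the caps of $\ov\mu$ and vertical segments. We denote the resulting module by $X_\mu$. By Lemma \ref{lem:basis},
\begin{equation}\label{eq:N}
X_\mu=P(\mu)/N_\mu,\qquad N_\mu=\bigoplus_{\un\lambda\ov\mu\text{ has an upper line}}e_\lambda Ke_\mu,
\end{equation}
and $N_\mu$ is the largest submodule of $P(\mu)$ killed by $e_\mu$.

\section{Nuclear diagrams and idempotent ideals}

Counting cups and caps on each component shows that $\Def(\lambda)-\Def(\mu)$ is the number of upper lines of $\un\lambda\ov\mu$ minus the number of lines with both ends at the bottom. Let $\mu^+$ be obtained from $\mu$ by reversing its first two rays. These become a new cup in $\un{\mu^+}$, and all other cups and rays are unchanged. Put $u_\mu=\un{\mu^+}\mu\ov\mu$, which has degree $1$.

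\begin{lem}\label{lem:line}
Suppose that $\un\lambda\ov\mu$ is orientable and has an upper line. Then the first two rays of $\ov\mu$ lie on one line $\ell$. For an orientation $\eta$, let $\eta^\ell$ be obtained by reversing all labels on $\ell$. Then
\[
(\un\lambda\eta^\ell\ov{\mu^+})\,u_\mu=\pm\un\lambda\eta\ov\mu,\qquad(\un\lambda\eta\ov{\mu^+})\,u_\mu=0.
\]
In $\un\lambda\eta^\ell\ov{\mu^+}$ both the new cap and the circle through it are anticlockwise. In particular $\eta^\ell<\eta$ and $N_\mu=Ku_\mu$.
\end{lem}
\begin{proof}
At infinity all rays are oriented $\vee$, so every upper line carries a dot. Every dot can be joined to the left boundary without crossing the diagram. If the line through the first ray of $\ov\mu$ were propagating, it would cut off all upper lines from the left boundary. If it ended at a ray beyond the second, it would cut off the upper line through the second ray. This proves the first claim.

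In $\un\lambda\ov{\mu^+}$ the line $\ell$ closes up to a circle $O$. Multiplication by $u_\mu$ merges in small anticlockwise circles, and then merges $O$ into a line. By (K2) the result is $\pm\un\lambda\eta\ov\mu$ if $O$ is anticlockwise and $0$ otherwise. The new cap is clockwise in $\eta$, so $(\un\lambda\eta\ov{\mu^+})u_\mu$ has degree $\deg(\un\lambda\eta\ov\mu)+2$. Hence this product vanishes, and $O$ is clockwise in $\eta$. The last assertions follow from (K1) and \eqref{eq:N}.
\end{proof}

Fix $\mu$, $C$, $\Omega$ and $h\le\Def(\mu)$ as before, and a weight $\lambda\in\Lambda$. Let $\cO$ be the set of orientations $\mu^S$ of $\un\lambda\ov\mu$ with $S\subseteq C$. Thus $|\cO|=\dim e_\lambda Y$. Call a weight \emph{good} if its defect is at least $h$.

\begin{defi}\label{def:g}
Let $\nu$ be good. Consider the equivalence relation on vertices generated by lying in the same piece of $\nu$ and by lying on the same component of $\un\lambda\ov\mu$. A class is \emph{free} if it meets no line of $\un\lambda\ov\mu$ and no cup of $\un\mu$ outside $C$. Let $g_h(\nu)$ be the number of free classes.
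\end{defi}

Two elements of $\cO$ with image $\nu$ under $\sigma_h$ differ by reversing some free classes, and all such reversals are allowed. Therefore
\begin{equation}\label{eq:fibre}
\#\{\eta\in\cO\mid\sigma_h(\eta)=\nu\}=2^{g_h(\nu)}\qquad\text{for }\nu\in\sigma_h(\cO).
\end{equation}

\begin{prop}\label{prop:ideal}
Assume either that $\lambda$ is good, or that $C$ is the set of all cups and $\cO\ne\emptyset$. Then the multiplication map
\[
e_\lambda Ke_\Xi\otimes_{K_\Xi}e_\Xi Y\longrightarrow e_\lambda Y
\]
is injective, and its image has graded dimension
\[
\sum_{\nu\in\sigma_h(\cO)\cap\Omega}q^{\partial(\lambda,\nu)+\partial(\nu,\mu)}(1+q^2)^{g_h(\nu)}.
\]
In particular the image has dimension $\#\{\eta\in\cO\mid\sigma_h(\eta)\in\Omega\}$.
\end{prop}
\begin{proof}
For good $\nu$, let $J_\nu$ be the ideal generated by the $e_{\nu'}$ with $\nu'>\nu$ good. Put
\[
Q_\nu=e_\lambda(K/J_\nu)e_\nu\otimes_{E_\nu}e_\nu(Y/J_\nu Y).
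\]
If $Q_\nu\ne0$, it is generated over $E_\nu$ by $b\otimes b'v$, where $b\in e_\lambda Ke_\nu$ and $b'\in e_\nu Ke_\mu$ are the least vectors. We bound each $Q_\nu$ from above and then show that the bounds are attained.

\emph{Step 1: if $Q_\nu\ne0$, then $\nu\in\sigma_h(\cO)$.} By Lemma \ref{lem:basic}(a), $b'$ factors through its middle weight, which is good and at least $\nu$. So this weight is $\nu$. Thus $\nu=\mu^S$, and $S\subseteq C$ because $b'v\ne0$. If $\lambda$ is good, the same argument for $b$ shows that $\nu\in\cO$, and $\sigma_h(\nu)=\nu$.

Now let $j=h-\Def(\lambda)>0$. Let $\lambda'$ be the good weight obtained by applying ${}^+$ to $\lambda$ exactly $j$ times. It has $j$ new cups, which join the first $2j$ rays of $\un\lambda$. Apply the mirror image of Lemma \ref{lem:line} $j$ times to $b$. It shows that $b$ is a left multiple of the least vector of $e_{\lambda'}Ke_\nu$. In that vector all new cups are anticlockwise, since each step reverses only a line and the earlier new cups lie on circles. As before, its middle weight must be $\nu$. So $\nu$ is an orientation of $\un{\lambda'}\ov\mu$ in which the new cups are anticlockwise.

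Since $\cO\neq\emptyset$, the same lemma shows that the new cups lie on circles of $\un{\lambda'}\ov\mu$. Let $R$ be the set of vertices on these circles, and let $\nu'$ be obtained from $\nu$ by reversing $R$. Then $\nu'$ is an orientation of $\un\lambda\ov\mu$. Put $H^\pm=H_\nu\pm H_{\nu'}$. The function $H^+$ does not change across a vertex in $R$, and $H^-$ does not change across any other vertex. By (H2), $H^+$ is constant along each circle in $R$, and $H^-$ is constant along each other component of $\un{\lambda'}\ov\mu$. By (H1), $H^-=0$ along lines.

We claim that $H^+=4h+2$ along $R$. The weights $\nu$ and $\nu'$ arise from $\lambda'$ and $\lambda$ by reversing cups of $\un\lambda$. By (H1) we thus have $H^+=H_{\lambda'}+H_\lambda$ next to the rays of $\un\lambda$. This sum does not change across the first $2j$ rays, or across the undotted cups between them. Just after the $2j$-th ray both summands equal $2\Def(\lambda)+2j+1=2h+1$. The claim follows.

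Let $U$ be the union of $R$ and the other components along which $H^-\ne0$. It is a union of circles. Suppose that a gap separates a vertex in $U$ from a vertex outside $U$. Then $H^-=0$ at this gap, so the first vertex lies in $R$, and hence $H_\nu=2h+1$ there. Therefore $U$ is a union of finite pieces of $\nu$. Reversing $U$ in $\nu$ gives an orientation $\eta$ of $\un{\lambda'}\ov\mu$ with all new cups clockwise. So $\eta\in\cO$ and $\sigma_h(\eta)=\nu$.

\emph{Step 2: $Q_\nu$ is a cyclic module over $\bbC[\xi_1,\dots,\xi_g]/(\xi_i^2)$, where $g=g_h(\nu)$ and $\deg\xi_i=2$.} Attach to each vertex an operator on $Q_\nu$, namely $x_c$ if it lies on the cup $c$ of $\un\nu$, and $0$ if it lies on a ray. Consider the action of the $x_c$ on $b$ and on $b'v$. It shows that vertices joined in $\un\lambda$ or in $\un\mu$ have the same operator up to sign. It also shows that the operator vanishes on the rays of $\un\lambda$ and $\un\mu$, and on the cups of $\un\mu$ outside $C$. It remains to prove that the two vertices next to a gap $z$ with $H_\nu(z)>2h+1$ have the same operator up to sign.

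All cups now refer to $\un\nu$. Let $\xi$ be the operator of the least cup $c'$ with $f_{c'}(z)>0$, and let $\xi=0$ if there is no such cup. We show that a vertex next to $z$ has operator $\pm\xi$. For a ray this follows from (H1). For an endpoint of a cup $c$ with $f_c(z)>0$ it follows from (H3). Suppose that the vertex lies on a cup $c$ with $f_c(z)=0$. Then $\xi=x_{c^+}$ by (H3). On the support of $f_c$ we have $H_\nu\ge H_\nu(z)+f_c$, and hence
\[
H_{\nu^{\{c\}}}\ge H_\nu(z)-f_c\ge2h+1.
\]
For dotted $c$ the last inequality uses that $z$ is odd, so that $H_\nu(z)\ge2h+3$. Thus $\nu^{\{c\}}$ is good, and Lemma \ref{lem:basic}(b) gives $x_c\pm x_{c^+}\in J_\nu$, as required.

\emph{Step 3: counting.} Steps 1 and 2 and \eqref{eq:fibre} give
\[
\sum_{\nu\text{ good}}\dim Q_\nu\le|\cO|=\dim e_\lambda Y.
\]
Filter the tensor product in the statement by adding the subspaces $e_\lambda Ke_\nu\otimes e_\nu Y$, for $\nu\in\Xi$, in order of increasing $|\nu|$. The section for $\nu$ is a quotient of $Q_\nu$. Since $Y$ is generated at the good weight $\mu$, the cokernel of the multiplication map is filtered in the same way by quotients of the $Q_\nu$ with $\nu\notin\Xi$ good. The displayed inequality now forces the map to be injective and all bounds to be attained. So for $\nu\in\sigma_h(\cO)$ the section is free of rank one over the algebra in Step 2. Its generator has degree $\partial(\lambda,\nu)+\partial(\nu,\mu)$.
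\end{proof}

\section{Truncated projective functors}

We use the following variant of the argument in \cite[Proposition 2.4.1]{BGS}.

\begin{lem}\label{lem:rad}
Let $B$ be a nonnegatively graded locally unital algebra, generated in degrees $0$ and $1$, with $B_0$ semisimple. Let $M$ be a finite dimensional graded module, and let $M^{(s)}$ be the submodule generated by its part of degree at most $s$. Then $(\rad^jM)_i=(M^{(i-j)})_i$. Consequently, with $[\,\cdot\,]_q$ denoting graded multiplicities,
\[
\sum_j[\rad_jM]\,q^j=\sum_sq^{-s}\,[M^{(s)}/M^{(s-1)}]_q .
\]
\end{lem}
\begin{proof}
We have $\rad^jM=B_{\ge j}M$, whose part of degree $i$ is $\sum_{l\le i-j}B_{i-l}M_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Self-duality is inherited from (P1). We shift degrees and work with $M=e_\Xi X$.

\emph{Generators.} We show by induction on $\partial(\lambda,\mu)$ that
\begin{equation}\label{eq:gen}
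e_\lambda X\subseteq\sum_{S\in\min\cA}Kb_Sv\qquad\text{for all }\lambda\in\Xi.
\end{equation}
By Lemma \ref{lem:basic}(a), the least vector of $e_\lambda Ke_\mu$ factors through some $b_S$ with $\mu^S\in\Xi$. We may assume $S\subseteq C$, since otherwise $b_Sv=0$. If $\mu^S\ne\lambda$, we are done by induction. If $S\in\min\cA$, there is nothing to prove.

So let $\lambda=\mu^S$ with $S$ not minimal. Then $\mu^{S\setminus\{c'\}}\in\Omega$ for some $c'\in S$. Choose $c\preceq c'$ minimal in $S$. Then $\mu^{S\setminus\{c'\}}\le\mu^{S\setminus\{c\}}\le\mu^S$, so $\mu^{S\setminus\{c\}}\in\Xi$. Lemma \ref{lem:basic}(c) and induction prove \eqref{eq:gen}.

\emph{The head.} We claim that no $b_Sv$ with $S\in\min\cA$ lies in the $K$-submodule generated by the others. First let $h=0$. The ideal $e_\mu I_\Omega X$ of $e_\mu X=E_C$ is spanned by the monomials $x_S$ with $S\in\cA$. It therefore needs $|\min\cA|$ generators. By \eqref{eq:gen} it is the sum of the ideals $e_\mu Kb_Sv=E_Cb_S^*b_Sv$ with $S\in\min\cA$. These are principal, so none can be omitted.

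For $h>0$, passing to a subset of $S$ does not decrease the defect of $\mu^S$. So the members of $\min\cA$ are also minimal for the pair $(\Omega,0)$, and the claim follows. Thus the $b_Sv$ form an irredundant homogeneous generating set of $M$, lying in distinct weight spaces. This gives the nonvanishing criterion and the head in (i).

\emph{Endomorphisms.} Consider the ideal $\mathfrak a=e_\mu Ke_\Xi X$ of $E_C$. An element of $E_C$ acts as zero on $M$ if and only if it kills $Ke_\Xi X$. Since $X$ has socle $L(\mu)$, this happens if and only if it kills $\mathfrak a$. As $E_C$ is a Frobenius algebra, its image in $\End(M)$ has dimension $\dim\mathfrak a$.

On the other hand, up to shift we have $e_\Xi Y\twoheadrightarrow M\cong M^\circledast\hookrightarrow(e_\Xi P(\mu))^\circledast$. So $\End(M)$ embeds in the dual of $e_\mu Ke_\Xi\otimes_{K_\Xi}e_\Xi Y$. By Proposition \ref{prop:ideal} with $\lambda=\mu$, this space has dimension $\dim\mathfrak a$, which is the number in (ii). Hence $\End(M)=E_C/\operatorname{ann}(\mathfrak a)$. For $M\ne0$ this ring is local, so $M$ is indecomposable. For $h=0$ the annihilator is spanned by the $x_T$ such that $T$ meets every member of $\cA$, that is, $C\setminus T\notin\cA$. This completes (i) and (ii).

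\emph{Radical layers.} Let $h=0$. By Lemma \ref{lem:basic}(d) we may apply Lemma \ref{lem:rad}. The submodule $M^{(s)}$ is generated by the $b_Sv$ with $S\in\min\cA$ and $|S|\le s$. Let $\Omega(s)$ be the upper set generated by the corresponding weights $\mu^S$. By Lemma \ref{lem:dom}, a set $S\subseteq C$ has $\mu^S\in\Omega(s)$ if and only if $S\in\cA$ and $s(S)\le s$. Applying \eqref{eq:gen} to $\Omega(s)$ gives
\[
M^{(s)}=e_\Omega I_{\Omega(s)}X.
\]
So $M^{(s)}$ is spanned by the vectors $(\un\lambda\mu^S\ov\mu)v$ with $\lambda\in\Omega$ and $s(S)\le s$. Lemmas \ref{lem:basis} and \ref{lem:rad} now give \eqref{eq:layers}.

\emph{Loewy length and rigidity.} Put $s_0=s(C)$ and $l=2(|C|-s_0)$. The lowest degree of $M$ is $s_0$, and by self-duality the highest is $s_0+l$. So $\rad^{l+1}M=0$. Take $S\in\cA$ of size $s_0$. The vector $b_Sx_{C\setminus S}v$ lies in $M^{(s_0)}$ and has degree $s_0+l$. It is nonzero, since by (K1) its product with $b_S^*$ is $\pm x_Cv$. Hence $\rad^lM\ne0$.

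If all members of $\min\cA$ have size $s_0$, the radical filtration is the grading filtration. By self-duality, so is the socle filtration. Otherwise the socle has a part of degree less than $s_0+l$. It then differs from $\rad^lM$, and $M$ is not rigid.
\end{proof}

\begin{rem}\label{rem:special}
Let $t$ be a translation diagram and $\gamma$ a super weight diagram in the sense of \cite{HNS}. If $L(\lambda)$ occurs in $X$, then $\Def(\mu)-\Def(\lambda)$ is the number of lower lines of $\un\lambda t$. So for $\Omega=\Lambda$ and $h=\Def(\mu)$, the module $M$ has exactly the composition factors found for $\tilde G^t_{\Lambda\Gamma}\ov L(\gamma)$ in \cite[Section 5]{HNS}. The latter module is shown there to be a quotient of $M$, so the two agree.
\end{rem}

\section{Brauer algebras and tensor space}\label{sec:tensor}

\subsection{From the supergroup to the Khovanov algebra}
Now $K$ denotes the sum over all blocks. We work with finite dimensional $G$-modules on which $(1,-1)\in\mathrm O(r)\times\mathrm{Sp}(2n)$ acts as the parity operator. We use the following results, which are recalled in \cite[Sections 2--6]{HNS}.
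\begin{enumerate}[label=(B\arabic*)]
\item There are isomorphisms $\Hom(\R(\mu),\R(\lambda))\cong e_\lambda Ke_\mu$ compatible with composition \cite{ES3}. The algebra $\Br_d(\delta)$ is the endomorphism algebra of $\R((1))^{\otimes d}$. The summands of this object are the $\R(\lambda)$ with $d-|\lambda|\in2\mathbb Z_{\ge0}$, except that $\emptyset$ is omitted if $\delta=0$ and $d>0$ \cite{CH}.
\item $\mathbb F$ is full \cite{LZ}. A partition $\mu$ lies in $\mathcal P$ if and only if
\[
\Def(\mu)+\min(\#{\circ},\#{\times})=\min(\lfloor r/2\rfloor,n).
\]
The $P_\mu$ form a complete list of indecomposable projective modules \cite{CH}.
\item $P_\mu$ is the injective hull of the self-dual module $L_\mu$, and $\dim\End_G(P_\mu)=2^{\Def(\mu)}$ \cite{ES2,HNS}.
\end{enumerate}

To obtain \eqref{eq:decomp}, consider the algebra of operators on $V^{\otimes d}$ generated by $\mathfrak{osp}(r|2n)$ and $\mathrm O(r)\times\mathrm{Sp}(2n)$. Write its unit as a sum of orthogonal primitive idempotents. Exactly $\dim L_\mu$ of them belong to a given composition factor $L_\mu$, and each of these has image isomorphic to $M_d(\mu)$.

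\begin{lem}\label{lem:ident}
For $\mu\in\mathcal P$, the functor $\mathbb F$ induces an isomorphism of $K$-modules
\[
X_\mu\cong\bigoplus_\lambda\Hom_G(P_\mu,\mathbb F\R(\lambda)).
\]
\end{lem}
\begin{proof}
By fullness, the right hand side $W$ is a quotient of $P(\mu)$. By (B3) the kernel is killed by $e_\mu$. The image of a nonzero map $P_\mu\to\mathbb F\R(\lambda)$ surjects onto $L_\mu$, and this surjection extends to a map $\mathbb F\R(\lambda)\to P_\mu$. So every nonzero submodule of $W$ meets $e_\mu W$. The kernel is therefore the largest submodule killed by $e_\mu$, which is $N_\mu$.
\end{proof}

Fix a block $\Lambda$ whose partitions have size congruent to $d$ modulo $2$, and put $\Omega=\{\lambda\in\Lambda\mid|\lambda|\le d\}$. Unless $\delta=0$, $d>0$ and $\emptyset\in\Lambda$, the corresponding summand of $\Br_d(\delta)$ is Morita equivalent to $K_\Omega$. By Lemma \ref{lem:ident}, $M_d(\mu)$ then corresponds to $e_\Omega X_\mu$. In the exceptional case one must also apply $e'=e_\Omega-e_\emptyset$. The next lemma shows that this only deletes $L(\emptyset)$ from the answers, so we may work over $K_\Omega$ throughout.

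\begin{lem}\label{lem:zero}
Let $\delta=0$, let $d\ge4$ be even and let $\emptyset\in\Lambda$. For $\mu\in\mathcal P\cap\Lambda$, the module $L(\emptyset)$ occurs neither in the head nor in the socle of $e_\Omega X_\mu$. On these modules the functor $e'$ is fully faithful and preserves the radical and socle filtrations. The algebra $e'Ke'$ is generated in degrees $0$ and $1$.
\end{lem}
\begin{proof}
We have $\emptyset={\vee}{\vee}\cdots$. The weights $\alpha={\wedge}{\wedge}{\vee}\cdots$ and $\beta={\wedge}{\vee}{\wedge}{\vee}\cdots$ have sizes $2$ and $4$. If $\mu^S=\emptyset$, then $\mu={\wedge}^{2n}{\vee}\cdots$ with $n\ge1$. Removing the first cup from $S$ gives $\alpha\in\Omega$, so $S$ is not minimal. Theorem \ref{thmA} gives the first claim. An idempotent truncation is fully faithful on modules whose heads and socles contain no simple module that it kills.

The only basis vectors of degree $1$ at $\emptyset$ join it to $\alpha$. Their product at $\alpha$ is a multiple of the generator of $E_\alpha$. By (K2), this generator equals $\pm(\un\alpha\alpha\ov\beta)(\un\beta\alpha\ov\alpha)$. The last claim now follows from Lemma \ref{lem:basic}(d). If $M$ is generated by $e'M$, we get $\rad^j(e'M)=e'K_{\ge j}e'M=e'\rad^jM$. The statement on socle filtrations is dual.
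\end{proof}

\subsection{Indecomposable Brauer summands}
\begin{defi}\label{def:w}
Let $\mu,\mu'\in\mathcal P$, and suppose that $\un{\mu'}\ov\mu$ is orientable and has an upper line. Since $\Def(\mu)=\Def(\mu')$, it also has a line with both ends at the bottom. Let $\ell$ and $\ell'$ be the lines joining the first two rays of $\ov\mu$ and of $\un{\mu'}$. For an orientation $\eta$ put
\[
w(\mu',\mu)=\min(|\eta^\ell|,|\eta^{\ell'}|)-|\eta|.
\]
This is positive by Lemma \ref{lem:line}. It is independent of $\eta$, because all orientations agree on lines. In all other cases put $w(\mu',\mu)=\infty$.
\end{defi}

\begin{proof}[Proof of Theorem \ref{thmB}]
Apply Theorem \ref{thmA} to $X_\mu$ with $h=0$. A set $S$ lies in $\cA$ if and only if its complement lies in $\Sigma_d(\mu)$. Together with \eqref{eq:N}, this gives (i) and (ii).

For (iii) we may assume $\mu,\mu'\in\Lambda$. By self-duality we must count the maps $e_\Omega P(\mu)\to(e_\Omega P(\mu'))^\circledast$ which descend to maps $e_\Omega X_\mu\to(e_\Omega X_{\mu'})^\circledast$. By Proposition \ref{prop:ideal} with $h=0$, the former are the linear forms $\phi$ on $e_{\mu'}I_\Omega e_\mu$. The pairing attached to $\phi$ is $(y',y)\mapsto\phi(y'^*y)$. It descends if and only if $\phi$ kills both $e_{\mu'}I_\Omega N_\mu$ and $(e_\mu I_\Omega N_{\mu'})^*$.

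If $w(\mu',\mu)=\infty$, both spaces are zero by \eqref{eq:N}. Otherwise Lemma \ref{lem:line} shows that the first is $e_{\mu'}I_\Omega u_\mu$, and that it is spanned by the $\un{\mu'}\eta\ov\mu$ with $|\eta^\ell|\le d$. Likewise the second is spanned by those with $|\eta^{\ell'}|\le d$. This proves the dimension formula.

If $e_\Omega X_\mu\neq0$, its greatest weight is $\mu^\circ$. This weight space is spanned by $b_Cv$, which is nonzero because $b_C^*b_C=\pm x_C$. So an isomorphism forces $\mu^\circ=\mu'^\circ$. In that case the map attached to $\phi$ is nonzero on this weight space exactly when $\phi(\un{\mu'}\mu^\circ\ov\mu)\ne0$. Such a $\phi$ exists if and only if $d<|\mu^\circ|+w(\mu',\mu)$. By symmetry there are then such maps in both directions. Their composites are not nilpotent, and are therefore invertible by (i).
\end{proof}

\subsection{The bimodule}
\begin{proof}[Proof of Theorem \ref{thmC}]
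Let $a$ be the common defect of the weights in $\mathcal P\cap\Lambda$. In the following sums, $\mu$ and $\mu'$ run over these weights. By Lemma \ref{lem:ident}, the algebra of maps between the $P_\mu$ is $A=\bigoplus e_{\mu'}X_\mu$. By \eqref{eq:N} this is $e\tilde K_\Lambda e$, which is generated in degrees $0$ and $1$ by \cite[Section 5]{HNS}. Under the two Morita equivalences, the component of $V^{\otimes d}$ for $\Lambda$ becomes the finite dimensional graded $(K_\Omega,A)$-bimodule
\[
T=\bigoplus_\mu e_\Omega X_\mu .
\]
The vanishing statement follows from \eqref{eq:N}. We apply Lemma \ref{lem:rad} to $K_\Omega\otimes A^{\mathrm{op}}$.

Let $\nu\in\Omega$. If $\Def(\nu)>a$, then $e_\nu T=0$. Otherwise let $\nu'$ be the weight of defect $a$ obtained from $\nu$ by applying ${}^+$ repeatedly. The mirror image of Lemma \ref{lem:line} gives $e_\nu Ke_\mu=u\,e_{\nu'}Ke_\mu$. Here $u=u_\nu^*u_{\nu^+}^*\cdots$ has degree $a-\Def(\nu)$ and does not depend on $\mu$. So the $A$-module $e_\nu T$ is generated by one element of degree $a-\Def(\nu)$. It follows that
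\[
T^{(a-h)}=K_\Omega e_\Xi T,\qquad\text{where }\Xi=\{\nu\in\Omega\mid\Def(\nu)\ge h\}.
\]
In particular $T^{(a)}=T$ and $T^{(-1)}=0$.

Suppose that $\un\lambda\ov\mu$ has no upper line. If it is not orientable, both sides of the asserted formula vanish. Otherwise $e_\lambda T^{(a-h)}e_\mu=e_\lambda Ke_\Xi Ke_\mu$, and by Proposition \ref{prop:ideal} this space has graded dimension $Z_h$. Lemma \ref{lem:rad} gives the formula. In the situation of Lemma \ref{lem:zero}, $T$ is generated by $e'T$, so the argument given there shows that $\rad^j(e'T)=e'\rad^jT$.
\end{proof}

The form on $V$ makes the bimodule $V^{\otimes d}$ self-dual, and all $L_\mu\boxtimes D(\lambda)$ are self-dual. So Theorem \ref{thmC} gives the socle layers as well.

\appendix
\section{Small rank examples}
In all examples $\delta=0$. Weight diagrams start at position $0$, and trailing $\vee$'s are omitted.

\subsection{A summand with reducible head}
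Let $G=\OSp(4|4)$, $d=6$ and $\mu=(4,3,1)={\vee}{\wedge}{\vee}{\wedge}$. Both cups have weight $2$, and $\mu^\circ=(3,1)$. The radical layers of $M_6(\mu)$ are
\[
D(4,1,1)\oplus D(3,3),\qquad D(3,1),\qquad D(4,1,1)\oplus D(3,3).
\]
Its endomorphism ring is $\bbC[x,y]/(x,y)^2$.

\subsection{A summand which is not rigid}
If $\min(\lfloor r/2\rfloor,n)\le2$, there are at most two cups, and Theorem \ref{thmB} shows that every $M_d(\mu)$ is rigid. For $G=\OSp(6|6)$ take $\mu={\vee}{\wedge}{\vee}{\vee}{\wedge}{\wedge}$. Its cups have weights $2$, $2$ and $6$, and $|\mu^\circ|=10$. The maximal members of $\Sigma_{16}(\mu)$ have sizes $2$ and $1$. So $M_{16}(\mu)$ has Loewy length $5$ and is not rigid.

\subsection{Bimodule layers depend on $d$}
Let $G=\OSp(4|4)$ and $\mu={\wedge}{\wedge}{\wedge}{\wedge}$, so that $L_\mu$ is the trivial module. Let $\lambda=(2)={\wedge}{\wedge}$. The orientations of $\un\lambda\ov\mu$ are $\lambda$ and $\emptyset$, and $Z_0=Z_1=q+q^3$. Their images under $\sigma_2$ are ${\vee}{\vee}{\wedge}{\wedge}$ and $\mu$. These have sizes $10$ and $12$, and their terms in $Z_2$ are $q^3$ and $q$. Hence, for even $d$, the two factors $\bbC\boxtimes D(2)$ lie in the following radical layers.
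\[
\begin{array}{c|ccc}
d&4,6,8&10&\ge12\\\hline
\text{layers}&0,\ 2&0,\ 3&1,\ 3
\end{array}
\]

\subsection{The case $d=2$}
We have $\Br_2(0)\cong\bbC\times\bbC[x]/(x^2)$, and $x$ acts on $V^{\otimes2}$ with rank one. So $V^{\otimes2}$ is the sum of one copy of $\bbC[x]/(x^2)$ and a semisimple Brauer module. The operator $x$ kills $\bigwedge^2V$ and maps the head of the $G$-module $S^2V=\mathbb F\R((2))$ onto its socle. By \cite{HNS} this module has Loewy length $3$. The radical filtration of the bimodule therefore equals that of the $G$-module.

\end{document}
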